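\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathcal X}
\numberwithin{equation}{section}

\begin{document}

\title[Tours and trees on Kronecker sequences]{Failure of the Beardwood--Halton--Hammersley law for Kronecker sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Beardwood--Halton--Hammersley theorem says that the shortest path through $N$ random points in the $d$-dimensional unit cube has length asymptotic to a constant times $N^{1-1/d}$. Steele proved a logarithmic version of this law for Kronecker sequences $n\alpha$ mod $1$. We show that the law itself fails for these sequences. For almost every $\alpha$, the limit points of the normalised length fill an interval which does not depend on $\alpha$. The law also fails for every pure cubic pair $(\sqrt[3]{m},\sqrt[3]{m^2})$, and any vectors for which it holds are confined to a set of Hausdorff dimension less than $d$. For minimal spanning trees we give a complete answer: there is no $\alpha$ for which the normalised length has a positive limit. We furthermore obtain a limit distribution for random $\alpha$, and prove the generic non-convergence along Jacobi--Perron convergents predicted by Pausinger.
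\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and put $\kappa=1-1/d$. For a finite collection $X$ of points in $\R^d$, let $L(X)$ be the length of a shortest path through $X$, and $M(X)$ the length of a minimal spanning tree. Beardwood, Halton and Hammersley \cite{BHH} proved that, for independent uniform points $\xi_1,\xi_2,\ldots$ in the unit cube, almost surely
\begin{equation}\label{bhh}
L(\xi_1,\ldots,\xi_N)\sim\beta_dN^{\kappa},
\end{equation}
with a constant $\beta_d>0$. In the plane $\beta_2\le0.922$. The same law, with another constant, holds for $M$; see \cite{St88,Yu}. Arlotto and Steele \cite{AS} showed that \eqref{bhh} can fail for a stationary ergodic sequence with uniform marginals. Their example comes from an infinite iterative construction followed by an application of Choquet's theorem.

The present paper concerns the Kronecker sequence
\[
\xi_n=x+n\alpha\bmod\Z^d\in[0,1)^d,\qquad x,\alpha\in\R^d .
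\]
We write $L_N$ and $M_N$ for the values of $L$ and $M$ on its first $N$ terms. In 1980 Steele \cite{St80} used discrepancy estimates to prove
\begin{equation}\label{steele}
\lim_{N\to\infty}\frac{\log L_N}{\log N}=\kappa .
\end{equation}
His method, later refined by Steinerberger \cite{Sb}, applies to almost all $\alpha$, and to algebraic $\alpha$ with $1,\alpha_1,\ldots,\alpha_d$ linearly independent over $\Q$. As is stressed in \cite{AS}, \eqref{steele} is much weaker than \eqref{bhh}, and it leaves open whether $L_N/N^\kappa$ has a positive limit. Pausinger \cite{Pa} studied a related quantity in the plane, found numerically that it oscillates, and posed the problem of deciding whether it converges.

Throughout, $W$ stands for either $L$ or $M$, and $W_N$ for $L_N$ or $M_N$. All our statements hold for every starting point $x$. We begin with the generic case.

\begin{thm}\label{t.ae}
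There is a constant $\beta^*=\beta^*(W,d)<\infty$ such that, for almost every $\alpha\in\R^d$, the set of limit points of $W_N/N^\kappa$ is the interval $[0,\beta^*]$. We have $\beta^*\ge\sqrt{\gamma_d}$, where $\gamma_d$ is Hermite's constant.
\end{thm}

In the plane $\sqrt{\gamma_2}=(4/3)^{1/4}>1.07$. So a typical Kronecker sequence has paths which are sometimes negligible compared with those of a random sequence, and sometimes longer. Our next result shows that \eqref{bhh} also fails in Steele's algebraic class.

\begin{thm}\label{t.cubic}
Let $m\ge2$ be an integer which is not a cube, and let $\alpha=(\sqrt[3]{m},\sqrt[3]{m^2})$. Then
\[
0<\liminf_{N\to\infty}\frac{W_N}{\sqrt N}<\limsup_{N\to\infty}\frac{W_N}{\sqrt N}.
\]
\end{thm}

If $x$ is uniformly distributed, the rotation by $(\sqrt[3]2,\sqrt[3]4)$ is therefore an explicit stationary ergodic counterexample to \eqref{bhh}.

We now turn to arbitrary $\alpha$. Let $\|y\|$ be the Euclidean distance from $y$ to $\Z^d$, and set
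\[
c(\alpha)=\liminf_{q\to\infty}q^{1/d}\|q\alpha\| .
\]
Recall that $\alpha$ is \emph{badly approximable} if $c(\alpha)>0$, and \emph{singular} if $N^{1/d}\min_{1\le q\le N}\|q\alpha\|\to0$. It is \emph{very well approximable} if, for some $\epsilon>0$, there are infinitely many $q$ with $\|q\alpha\|\le q^{-1/d-\epsilon}$.

\begin{thm}\label{t.order}
For every $\alpha\in\R^d$ the following hold.
\begin{enumerate}
\item[(i)] $W_N/N^\kappa\to0$ if and only if $\alpha$ is singular.
\item[(ii)] $\liminf W_N/N^\kappa>0$ if and only if $\alpha$ is badly approximable.
\item[(iii)] $\log W_N/\log N\to\kappa$ if and only if $\alpha$ is not very well approximable.
\end{enumerate}
\end{thm}

Part (iii) gives the exact range of validity of \eqref{steele}. For spanning trees we can exclude a positive limit without any hypothesis on $\alpha$.

\begin{thm}\label{t.mst}
There is an $\eta_d>0$ such that, for every $\alpha\in\R^d$,
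\[
\limsup_{N\to\infty}\frac{M_N}{N^\kappa}\ge(1+\eta_d)\liminf_{N\to\infty}\frac{M_N}{N^\kappa}.
\]
In particular $M_N/N^\kappa$ converges if and only if $\alpha$ is singular, and the limit is then zero.
\end{thm}

For paths, let $\mathcal E_d$ be the set of $\alpha$ for which $L_N/N^\kappa$ has a positive limit.

\begin{thm}\label{t.tsp}
There is a $c_d>0$ such that $c(\alpha)\ge c_d$ for all $\alpha\in\mathcal E_d$, and one may take $c_2=(\sqrt2-1)/\sqrt3$. The Hausdorff dimension of $\mathcal E_d$ is less than $d$. Furthermore there is a prime $p=p(d)$ such that, if $\alpha\in\mathcal E_d$, then $(\alpha+a)/p\notin\mathcal E_d$ for some $a\in\Z^d$.
\end{thm}

The last assertion yields counterexamples in Steele's algebraic class in every dimension. We expect that $\mathcal E_d$ is empty, but we have not proved this. For instance, we do not decide whether $(\sqrt2,\sqrt3)\in\mathcal E_2$.

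Two averaged forms of \eqref{bhh} do survive.

\begin{thm}\label{t.law}
There is a probability measure $P=P_{W,d}$ with support $[0,\beta^*]$ such that, if $\alpha$ is random with an absolutely continuous law, then $W_N/N^\kappa$ converges in distribution to $P$. Moreover, for almost every $\alpha$,
\[
\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac1n\,\frac{W_n}{n^\kappa}=\int t\,dP(t).
\]
\end{thm}

Our last theorem addresses the problem in \cite{Pa}. For a rational point $\xi\in\Q^2$ with least denominator $q$, let $f(\xi)$ be the length of a shortest non-zero vector of the unimodular lattice $\sqrt q\,(\Z^2+\Z\xi)$. Pausinger uses the values $f_i(\alpha)$ of $f$ at the convergents of $\alpha$ as a proxy for the normalised path length. He asks whether they converge, suspects that generically they do not, and gives numerical evidence for $(\sqrt[3]{91},\sqrt[3]{91^2})$. We take the convergents of the classical Jacobi--Perron algorithm, as he does in this example.

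\begin{thm}\label{t.jp}
For almost every $\alpha\in\R^2$ the sequence $f_i(\alpha)$ has no limit. The same is true for every pair in Theorem \ref{t.cubic} whose Jacobi--Perron expansion is eventually periodic.
\end{thm}

The example $m=91$ is drawn in \cite{Pa} from a family with periodic expansions.

The proofs rest on the fact that $W_N/N^\kappa$ agrees, up to a uniformly small error, with a continuous function of a unimodular lattice in $\R^{d+1}$. The lattice is the one used by Marklof and Str\"ombergsson \cite{MS17} for the three gap theorem and by Haynes and Marklof \cite{HM} for nearest neighbor distances. Paths and trees are not local statistics, so the function has to be constructed as an infinite volume limit. This is done in Section \ref{s.lat}. Section \ref{s.bounds} contains estimates for the function and the proofs of Theorems \ref{t.ae}, \ref{t.order} and \ref{t.law}. In Section \ref{s.osc} we study orbits on which it is nearly constant, and prove Theorem \ref{t.tsp}. Theorems \ref{t.mst}, \ref{t.cubic} and \ref{t.jp} are proved in Sections \ref{s.mst}, \ref{s.cubic} and \ref{s.jp}.

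\section{Paths and trees as functions of a lattice}\label{s.lat}

Point sets are counted with multiplicity, and $W(\emptyset)=0$. Implied constants depend only on $d$. We write $|\cdot|$ for the Euclidean norm and $Q_R=[0,R)^d$. Recall that $M\le L\le2M$, and that $L$ does not decrease when points are added. We also need the classical bound of Few \cite{Fe}: any $n$ points in a cube of side $R$ lie on a closed tour of length $O(Rn^\kappa)$.

The first two propositions are variants of standard subadditivity estimates \cite{Yu}. The randomly shifted grid in the second is a device used by Arora \cite{Ar}.

\begin{prop}\label{p.join}
If $X$ lies in a cube of side $R$ and is partitioned into $X_1,\ldots,X_m$, then $W(X)\le\sum_iW(X_i)+O(Rm^\kappa)$.
\end{prop}

\begin{proof}
We may assume that the parts are non-empty. For $M$, join one point of each part by a short path. For $L$, take an optimal path in each part, viewing a single point as an edge of length zero. Add a short closed tour through the $2m$ endpoints, and double every second edge of this tour. The resulting multigraph is connected and all its degrees are even. Shortcutting an Euler circuit gives the claim.
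\end{proof}

\begin{prop}\label{p.loc}
Let $Y\subset\R^d$ be locally finite, let $1\le R\le s$, and put $\nu=1+s^{-d}\#(Y\cap Q_{2s})$. Then
\[
\Big|W(Y\cap Q_s)-R^{-d}\int_{Q_s}W(Y\cap(y+Q_R))\,dy\Big|\ll\nu s^d\big(R^{-\kappa}+(R/s)^{1/d}\big).
\]
\end{prop}

\begin{proof}
Let $X=Y\cap Q_s$, so that $W(X)\ll\nu s^d$. Take a grid of mesh $R$ with a uniformly random offset, and let $\Sigma$ be the sum of $W(X\cap Q)$ over its cubes $Q$. Only $O((s/R)^d)$ cubes meet $Q_s$, so Proposition \ref{p.join} gives
\[
W(X)\le\Sigma+O(s^dR^{1-d}).
\]

Conversely, take an optimal path or tree for $X$, and delete the $e$ edges whose ends lie in different cubes. At most $e+1$ paths or trees remain, say $m_Q$ of them in $Q$. By Proposition \ref{p.join} and H\"older's inequality,
\[
\Sigma\le W(X)+O\Big(R\sum_Qm_Q^\kappa\Big)\le W(X)+O\big(s(e+1)^\kappa\big).
\]
An edge of length $l$ is deleted with probability $O(l/R)$, so the mean of $e+1$ is $O(\nu s^d/R)$. Averaging over the offset and using Jensen's inequality, we find
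\[
\Big|W(X)-R^{-d}\int_{\R^d}W(X\cap(y+Q_R))\,dy\Big|\ll\nu s^dR^{-\kappa}.
\]

This integrand and the one in the statement agree for $y\in[0,s-R]^d$. The other $y$ which contribute form a set of volume $O(Rs^{d-1})$. Both integrands are $O(R\,n(y)^\kappa)$, where $n(y)=\#(Y\cap Q_{2s}\cap(y+Q_R))$, and $\int n(y)\,dy\le\nu R^ds^d$. By H\"older's inequality the two normalised integrals therefore differ by
\[
\ll R^{1-d}(Rs^{d-1})^{1/d}(\nu R^ds^d)^\kappa\le\nu s^d(R/s)^{1/d}.\qedhere
\]
\end{proof}

Let $\X$ be the space of unimodular lattices in $\R^{d+1}$, whose vectors we write as $(u,v)\in\R\times\R^d$. For $T>0$ let $D_T(u,v)=(u/T,T^{1/d}v)$, and put
\[
\Lambda_\alpha=\{(k,k\alpha+\ell)\mid k\in\Z,\ \ell\in\Z^d\},\qquad\Lambda_N=D_N\Lambda_\alpha .
\]
For $\Lambda\in\X$ and $z\in\R^{d+1}/\Lambda$ define
\[
Y(\Lambda,z,T)=\{v\mid(u,v)\in\Lambda+z,\ 0<u\le T\}.
\]
Integrals in $z$ are taken with respect to Haar probability measure. The law of $Y(\Lambda,z,T)$ is invariant under translations of $\R^d$, and its mean number of points per unit volume is $T$.

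\begin{prop}\label{p.Phi}
The limit
\[
\Phi_W(\Lambda,T)=\lim_{R\to\infty}R^{-d}\int W(Y(\Lambda,z,T)\cap Q_R)\,dz
\]
exists. The function $\Phi_W(\Lambda)=\Phi_W(\Lambda,1)$ is bounded and continuous on $\X$, and
\begin{equation}\label{scale}
\Phi_W(\Lambda,T)=T^\kappa\,\Phi_W(D_T\Lambda).
\end{equation}
Uniformly in $x$ and $\alpha$,
\begin{equation}\label{key}
W_N/N^\kappa=\Phi_W(\Lambda_N)+O\big(N^{-(d-1)/d^3}\big).
\end{equation}
\end{prop}

\begin{proof}
Take $T=1$ and denote the expression under the limit by $F_R(\Lambda)$. Few's bound and Jensen's inequality give $F_R\ll1$.

To see that $F_R$ is continuous, write $\Lambda+z=A(\Z^{d+1}+w)$ with $w\in[0,1)^{d+1}$. For almost every $w$ this set misses the boundary of $(0,1]\times Q_R$. The same integer vectors are then selected for all matrices near $A$, so the integrand is continuous at $A$. Dominated convergence applies, since the number of selected points is locally bounded.

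Integrating Proposition \ref{p.loc} over $z$ gives $|F_s-F_R|\ll R^{-\kappa}+(R/s)^{1/d}$. Letting first $s$ and then $R$ tend to infinity, we see that the limit exists and that $|\Phi_W-F_R|\ll R^{-\kappa}$ on all of $\X$. Hence $\Phi_W$ is bounded and continuous. The case of general $T$, and \eqref{scale}, follow from $Y(D_T\Lambda,D_Tz,1)=T^{1/d}Y(\Lambda,z,T)$.

Now let $s=N^{1/d}$ and $Y=s(\{\xi_1,\ldots,\xi_N\}+\Z^d)$. The points $z=(-t,y)$ with $0\le t<1/N$ and $y\in Q_s$ form a fundamental domain for $\Lambda_N$, and for these $Y(\Lambda_N,z,1)=Y-sx+y$. Since $Y$ is periodic,
\[
F_R(\Lambda_N)=s^{-d}R^{-d}\int_{Q_s}W(Y\cap(y+Q_R))\,dy .
\]
Also $s^{-d}W(Y\cap Q_s)=W_N/N^\kappa$. Proposition \ref{p.loc}, with $\nu=1+2^d$ and $R=s^{1/d}$, now gives \eqref{key}.
\end{proof}

If $\Lambda_{N_i}\to\Lambda$ with $N_i\to\infty$, then $\Lambda_{\lfloor TN_i\rfloor}\to D_T\Lambda$. Every limit point $\Lambda$ of $(\Lambda_N)$ therefore satisfies
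\begin{equation}\label{limpt}
\liminf_{N\to\infty}\frac{W_N}{N^\kappa}\le\Phi_W(D_T\Lambda)\le\limsup_{N\to\infty}\frac{W_N}{N^\kappa}\qquad\text{for all }T>0.
\end{equation}

\section{Upper and lower bounds}\label{s.bounds}

For $\Lambda\in\X$ define, with both minima taken over non-zero $(u,v)\in\Lambda$,
\[
\lambda(\Lambda)=\min\max(|u|,|v|),\qquad r(\Lambda,T)=\min_{|u|<T}|v| .
\]
By Minkowski's theorem $r(\Lambda,T)$ is well defined and $\lambda(\Lambda)\ll1$. By Mahler's criterion the sets $\{\lambda\ge\epsilon\}$ are compact.

\begin{prop}\label{p.bounds}
Let $\Lambda\in\X$.
\begin{enumerate}
\item[(i)] $\Phi_W(\Lambda,T)\ge T\,r(\Lambda,T)$.
\item[(ii)] If $(u,v)\in\Lambda$ with $u>0$, then for every integer $k\ge1$,
\[
\Phi_W(\Lambda,ku)\le\Phi_W(\Lambda,u)+(k-1)u|v| .
\]
\item[(iii)] $\lambda(\Lambda)^2\ll\Phi_W(\Lambda)\ll\lambda(\Lambda)^\kappa$.
\end{enumerate}
\end{prop}

Part (ii) expresses the ``twin cities'' effect which Arlotto and Steele \cite{AS} build into their process. Here it is produced by rational approximation.

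\begin{proof}
(i) The points of $Y(\Lambda,z,T)$ are at mutual distance at least $r=r(\Lambda,T)$. So $W\ge(n-1)r$ for any $n$ of them.

(ii) For finite $X$ put $X'=\bigcup_{j=0}^{k-1}(X+jv)$. We claim that
\[
W(X')\le W(X)+(k-1)|v|\,\#X .
\]
This is clear for trees. If $x_1,x_2,\ldots$ is an optimal path, go from $x_1$ up to $x_1+(k-1)v$, cross to $x_2+(k-1)v$, go down to $x_2$, cross to $x_3$, and so on. This proves the claim for paths.

Let $X$ be the part of $Y(\Lambda,z,u)$ in the cube of side $R-2k|v|$ concentric with $Q_R$. Then $X'$ is contained in $Y(\Lambda,z,ku)\cap Q_R$, and on average it omits $O_{k,u,v}(R^{d-1})$ points of that set. By Proposition \ref{p.join} these can be added at a mean cost $O_{k,u,v}(R^{1+(d-1)\kappa})=o(R^d)$.

(iii) It suffices to treat $W=L$, for which $\Phi_L(\Lambda,T)$ is non-decreasing in $T$. The lower bound follows from (i) with $T=\min(1,\lambda(\Lambda))$.

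If $(u,v)\in\Lambda$ and $0<u\le1$, then (ii) with $k=\lceil1/u\rceil$ and \eqref{scale} give $\Phi_L(\Lambda)\ll u^\kappa+|v|$. The same bound holds for a non-zero vector with $u=0$: perturb the lattice to make $u$ positive, and use continuity. This proves the upper bound when $\lambda(\Lambda)\le1$. Otherwise it follows from the boundedness of $\Phi_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.order}]
By Dani's correspondence \cite{Da}, $\alpha$ is singular if and only if $\lambda(\Lambda_N)\to0$, and badly approximable if and only if $\inf_N\lambda(\Lambda_N)>0$. So (i) and (ii) follow from \eqref{key} and Proposition \ref{p.bounds} (iii).

Next, $\alpha$ is very well approximable if and only if, for some $\delta>0$, we have $\lambda(\Lambda_N)\le N^{-\delta}$ infinitely often. Indeed, if $\|q\alpha\|\le q^{-1/d-\epsilon}$, take $N=\lceil q^{1+\epsilon}\rceil$. Conversely, $\lambda(\Lambda_N)\le N^{-\delta}$ yields $1\le q\le N$ with $\|q\alpha\|\le N^{-1/d-\delta}$.

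In the very well approximable case, both terms on the right of \eqref{key} are thus bounded by a negative power of $N$ along a subsequence. Otherwise $\Phi_W(\Lambda_N)=N^{o(1)}$, which dominates the error term. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{t.ae} and \ref{t.law}]
The function $\Phi_W$ is positive and continuous, and it vanishes at infinity. Since $\X$ is connected and non-compact, its range is $(0,\beta^*]$, where $\beta^*=\max\Phi_W$. Let $\Gamma\subset\R^d$ be a unimodular lattice with minimal distance $\sqrt{\gamma_d}$. Proposition \ref{p.bounds} (i) gives $\beta^*\ge\Phi_W(\Z\times\Gamma)\ge\sqrt{\gamma_d}$.

Let $\mu$ be the invariant probability measure on $\X$, which has full support. We use two known equidistribution results.
\begin{itemize}
\item If $\alpha$ has an absolutely continuous law, then the law of $D_T\Lambda_\alpha$ converges weakly to $\mu$ as $T\to\infty$ \cite{KM}.
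\item For almost every $\alpha$, and all bounded continuous $h$, we have $\frac1{\log T}\int_1^Th(D_t\Lambda_\alpha)\frac{dt}t\to\int h\,d\mu$; see \cite{KSW}.
\end{itemize}
By the second, for almost every $\alpha$, every lattice is a limit point of $(\Lambda_N)$. Theorem \ref{t.ae} then follows from \eqref{key}.

Let $P$ be the image of $\mu$ under $\Phi_W$. As $\Phi_W$ is continuous and vanishes at infinity, $\Phi_W(D_t\Lambda_\alpha)-\Phi_W(\Lambda_{\lfloor t\rfloor})\to0$. The two results and \eqref{key} now give Theorem \ref{t.law}.
\end{proof}

\section{Orbits with small oscillation}\label{s.osc}

We show here that an orbit on which $\Phi_W$ is nearly constant lies in a compact set depending only on $d$. The first step says that its short vectors cannot remain in a proper subspace.

\begin{prop}\label{p.sub}
Let $\Lambda'\subset\R^{d+1}$ be a lattice, of any covolume, whose non-zero vectors satisfy $|u|^{1/d}|v|\ge1/4$. Let $V$ be the real span of $k\le d$ independent vectors of $\Lambda'$ of length at most $C$. If $T$ is large enough in terms of $C$ and $d$, then $\Lambda'\cap V$ contains no vector with $0<u<T$ and $|v|\le2T^{-1/d}$.
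\end{prop}

\begin{proof}
Suppose that $w=(u,v)$ is such a vector, with $T\ge1$. Then $u\ge8^{-d}T$. Consider the symmetric convex subset
\[
\{\tau w+(0,y)\mid|\tau|\le\tfrac1{20},\ (0,y)\in V,\ |y|\le\tfrac1{10}T^{-1/d}\}
\]
of $V$. Its $k$-dimensional volume is $\gg T^{1-(k-1)/d}\ge T^{1/d}$. Its points $(u',v')$ satisfy $|u'|^{1/d}|v'|\le1/5$, so it contains no non-zero vector of $\Lambda'$. The lattice $\Lambda'\cap V$ has covolume at most $C^k$, and Minkowski's theorem gives $T^{1/d}\ll C^k$.
\end{proof}

\begin{prop}\label{p.osc}
Let $\Lambda\in\X$, $b>0$ and $0\le\eta\le1/10$. Suppose that $b\le\Phi_W(D_T\Lambda)\le(1+\eta)b$ for all $T>0$. Then:
\begin{enumerate}
\item[(i)] every non-zero $(u,v)\in\Lambda$ satisfies $|u|^{1/d}|v|\ge(2^\kappa-1-\eta)b$;
\item[(ii)] $r(\Lambda,T)\le(1+\eta)bT^{-1/d}$ for all $T>0$;
\item[(iii)] $b\gg1$, and if $d=2$ and $\eta=0$ then $b^2\ge1/3$.
\end{enumerate}
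\end{prop}

\begin{proof}
A non-zero vector with $u=0$ would force $\lambda(D_T\Lambda)\to0$ as $T\to0$, contrary to Proposition \ref{p.bounds} (iii). So we may assume $u>0$. Proposition \ref{p.bounds} (ii) with $k=2$, and \eqref{scale}, give
\[
b(2u)^\kappa\le(1+\eta)bu^\kappa+u|v| ,
\]
which is (i). Part (ii) follows from Proposition \ref{p.bounds} (i) and \eqref{scale}.

Since $2^\kappa-1-\eta>1/4$, Proposition \ref{p.sub} applies to $\Lambda'=\{(u,v/b)\mid(u,v)\in\Lambda\}$. By (ii), for each $T$ this lattice has a vector with $0<u<T$ and $|v|\le2T^{-1/d}$. Start with such a vector for $T=1$ and apply Proposition \ref{p.sub} $d$ times. We obtain $d+1$ independent vectors of length $O(1)$. The covolume $b^{-d}$ of $\Lambda'$ is therefore $O(1)$.

Now let $d=2$ and $\eta=0$. Define vectors $w_n=(u_n,v_n)\in\Lambda$, with $r_n=|v_n|$, as follows. Take $0<u_1<1$ with $r_1=r(\Lambda,1)$. Among the vectors with $u>0$ and $|v|<r_n$, let $w_{n+1}$ minimise first $u$ and then $|v|$. Then $u_n$ increases strictly to infinity, $r_n$ decreases, and $r_n=r(\Lambda,u_{n+1})$. By (i) and (ii),
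\[
(\sqrt2-1)\,b\,u_n^{-1/2}\le r_n\le b\,u_{n+1}^{-1/2}.
\]
Consecutive vectors $w_n$ are independent, and by Proposition \ref{p.sub} the $w_n$ do not all lie in one plane. So $w_{n-1},w_n,w_{n+1}$ are independent for some $n$. Put $\sigma=(u_{n+1}/u_n)^{1/2}$, which lies in $[1,1+\sqrt2]$. Expanding the determinant of these three vectors gives
\[
1\le u_{n+1}r_nr_{n-1}+u_nr_{n+1}r_{n-1}+u_{n-1}r_nr_{n+1}\le b^2(\sigma+\sigma^{-1}+\sigma^{-2}).
\]
The last bracket is convex in $\sigma$, and equals $3$ at both ends of the interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.tsp}]
Suppose that $L_N/N^\kappa\to b>0$. Then $(\Lambda_N)$ is relatively compact. By \eqref{limpt}, Proposition \ref{p.osc} applies with $\eta=0$ to all its limit points. Their non-zero vectors thus satisfy $|u|^{1/d}|v|\ge c_d$, for some $c_d>0$ with $c_2=(\sqrt2-1)/\sqrt3$.

The lattice $\Lambda_q$ contains a vector $(1,v)$ with $|v|=q^{1/d}\|q\alpha\|$. Some limit point therefore contains a vector $(1,v)$ with $|v|=c(\alpha)$, and so $c(\alpha)\ge c_d$.

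It follows that $\mathcal E_d$ is covered by the countably many sets
\[
B_Q=\{\alpha\mid q^{1/d}\|q\alpha\|\ge c_d/2\text{ for all }q\ge Q\}.
\]
Let $\alpha\in B_Q$ and let $N$ be large. Dirichlet's theorem gives $\ell\in\Z^d$ and $Q\le q\le N$ with $|q\alpha-\ell|\ll N^{-1/d}$, and hence $q\gg N$. The open ball of radius $\frac12c_dN^{-1-1/d}$ about $\ell/q$ misses $B_Q$, and lies within $O(N^{-1-1/d})$ of $\alpha$. Thus $B_Q$ is porous at all small scales, with a constant depending only on $d$. Such sets have dimension at most $d-\epsilon_d$ for some $\epsilon_d>0$; see \cite[Chapter 11]{Mat}, and \cite{BK} for finer estimates.

Finally, let $\alpha\in\mathcal E_d$ and let $p$ be prime. All limit points of $(\Lambda_N)$ satisfy $\lambda\gg1$. So for large $N$ the lattice $\Lambda_N$ has a basis of vectors of length $O(1)$. Their first coordinates generate $N^{-1}\Z$. Hence there are infinitely many $(q,\ell)$ with $q>0$, $p\nmid q$ and $q^{1/d}|q\alpha+\ell|\ll1$.

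Infinitely many of these satisfy $qa\equiv\ell\bmod p$ for one and the same $a\in\Z^d$. For them $\|q(\alpha+a)/p\|\le|q\alpha+\ell|/p$. Therefore $c((\alpha+a)/p)\ll1/p$, which is less than $c_d$ when $p$ is large in terms of $d$.
\end{proof}

\section{Minimal spanning trees}\label{s.mst}

In the next two propositions, $\Lambda\in\X$ is a lattice with no non-zero vector in the hyperplane $u=0$. We write $w=(u_w,v_w)$, and let $U=\{u_w\mid w\in\Lambda\}$.

Fix $T>0$ and $r\ge0$, and consider the finite set
\[
E=\{e\in\Lambda\mid0<u_e<T,\ |v_e|\le r\}.
\]
For $t\in\R$ let $G_t$ be the graph with vertex set $\{w\in\Lambda\mid0<t+u_w\le T\}$, in which two vertices are adjacent if they differ by an element of $\pm E$. For $0<t\le T$ let $C(t)$ be the component of $0$. With the convention $1/\infty=0$, set
\[
\chi(T,r)=\int_0^T\frac{dt}{\#C(t)} .
\]
The following is an elementary relative of the finiteness of families of finite orbits for systems of isometries; compare \cite{GLP}.

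\begin{prop}\label{p.shapes}
Up to translation, the graphs $G_t$, $t\in\R$, have altogether at most $\#E+1$ different finite components. Moreover $\chi(T,r)\in U+\Z T$.
\end{prop}

\begin{proof}
Let $C\subset\Lambda$ be finite, non-empty and connected by steps in $\pm E$. It is a component of $G_t$ if and only if, for all $w\in C$ and $e\in E$,
\begin{align*}
&0<t+u_w\le T,\\
&t+u_w>T-u_e\quad\text{if }w+e\notin C,\\
&t+u_w\le u_e\quad\text{if }w-e\notin C .
\end{align*}
The set $I_C$ of such $t$ is therefore empty, or an interval $(t_-,t_+]$ with endpoints in $U\cup(T+U)$.

In the second case one of the upper bounds is attained at $t_+$. So for some $w\in C$, the number $t'=t_++u_w$ equals $T$ or one of the $u_e$. Then $C-w=C(t')$, which proves the first claim.

The length of $I_C$ is unchanged when $C$ is translated, and exactly $\#C$ translates of $C$ contain $0$. So $\chi(T,r)$ is the sum of the lengths of the $I_C$ over finitely many translation classes.
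\end{proof}

\begin{prop}\label{p.count}
There is a countable set $A\subset\R$ such that $\Phi_M(\Lambda,T)\in A+AT$ for every $T>0$. Consequently $T\mapsto\Phi_M(D_T\Lambda)$ is not constant.
\end{prop}

\begin{proof}
For finite $X$ let $K_r(X)$ be the number of components of the graph which joins points at distance at most $r$. Kruskal's algorithm gives the familiar formula
\[
M(X)=\int_0^\infty(K_r(X)-1)_+\,dr ,
\]
which was used for random points by Avram and Bertsimas \cite{AB}. We apply it to $X=Y\cap Q_R$, where $Y=Y(\Lambda,z,T)$.

The number $K_r(X)$ is the sum, over $y\in X$, of the reciprocal of the size of the component of $y$ in $X$. Suppose that $y$ is further than $nr$ from the boundary of $Q_R$. Then its components in $X$ and in $Y$ either coincide or both have at least $n$ points, so the two reciprocals differ by at most $1/n$. If $y$ comes from $(t,y)\in\Lambda+z$, its component in $Y$ has $\#C(t)$ points. Unfolding the integral over $z$, and letting first $R$ and then $n$ tend to infinity, we obtain
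\[
R^{-d}\int(K_r(X)-1)_+\,dz\to\chi(T,r).
\]
The left hand side is at most $T$. It is also $O(r^{-d})$, because points in different components are more than $r$ apart. Since $d\ge2$, dominated convergence gives
\begin{equation}\label{mstint}
\Phi_M(\Lambda,T)=\int_0^\infty\chi(T,r)\,dr .
\end{equation}

By Minkowski's theorem there are a primitive $e\in\Lambda$ and an $e'\in\Lambda$ with $0<u_{e'}<u_e\le T/2$. These vectors are independent. If $r\ge\max(|v_e|,|v_{e'}|)$, then from every vertex of $G_t$ one can move by $e$ or by $-e'$. Such a walk never repeats a vertex, so $\chi(T,r)=0$.

Below this threshold the set $E$ changes only at finitely many values of $r$, each of the form $|v_w|$. By \eqref{mstint} and Proposition \ref{p.shapes}, we may take for $A$ the ring generated by $1$ and all the numbers $u_w$ and $|v_w|$.

Suppose that $\Phi_M(D_T\Lambda)=b$ for all $T$. Then $b>0$, and by \eqref{scale} every $T>0$ solves one of the countably many equations $bT^\kappa=a+a'T$ with $a,a'\in A$. By strict concavity each has at most two solutions, a contradiction.
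\end{proof}

\begin{proof}[Proof of Theorem \ref{t.mst}]
Suppose that no $\eta_d$ exists. Then for each $j\ge10$ there is a vector for which the lower limit $b_j$ is positive and the upper limit is less than $(1+1/j)b_j$. Its sequence $(\Lambda_N)$ has a limit point $\Lambda^{(j)}$, and by \eqref{limpt}
\[
b_j\le\Phi_M(D_T\Lambda^{(j)})\le(1+1/j)b_j\qquad\text{for all }T>0 .
\]
Proposition \ref{p.osc} gives $\lambda(\Lambda^{(j)})\gg1$. So a subsequence converges to some $\Lambda\in\X$, and $\Phi_M(D_T\Lambda)$ is a positive constant. By Proposition \ref{p.osc} (i), $\Lambda$ has no non-zero vector with $u=0$. This contradicts Proposition \ref{p.count}. The last assertion follows from Theorem \ref{t.order} (i).
\end{proof}

\section{Explicit examples in dimension $d=2$}\label{s.cubic}

Let $\theta=\sqrt[3]m$, $\alpha=(\theta,\theta^2)$ and $\omega=e^{2\pi i/3}$. We use the classical description of the approximations to a complex cubic pair by units; see the survey \cite{Ch}. For $\gamma=a_0+a_1\theta+q\theta^2\in\Z[\theta]$ put
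\[
q(\gamma)=q,\qquad v(\gamma)=(q\theta-a_1,\ q\theta^2-a_0),\qquad u(\gamma)=\gamma/(3\theta^2).
\]
Then $\Lambda_\alpha=\{(q(\gamma),v(\gamma))\}$. Writing $v(\gamma)=(v_1,v_2)$, we have
\begin{equation}\label{shear}
u(\gamma)=q(\gamma)-\frac{\theta v_1+v_2}{3\theta^2},\qquad|u(\gamma)-q(\gamma)|\le0.34\,|v(\gamma)| .
\end{equation}
So $\Lambda^*=\{(u(\gamma),v(\gamma))\}$ is a unimodular lattice.

Define $J:\R^2\to\mathbb C$ by $Jv=\omega\theta v_1+v_2$, and let $\rho_\varphi=J^{-1}e^{i\varphi}J$. This map acts on $\R\times\R^2$ through the second factor. Its orbits in $\R^2$ are the level curves of
\[
|Jv|^2=\theta^2v_1^2-\theta v_1v_2+v_2^2 ,
\]
which are non-circular ellipses. The larger eigenvalue of this form is
\[
\tau=\tfrac12\Big(1+\theta^2+\sqrt{(\theta^2-1)^2+\theta^2}\Big)>\theta^2 .
\]

\begin{prop}\label{p.cubic}
The sequence $(\Lambda_N)$ is relatively compact, and $\rho_\varphi\Lambda^*$ is one of its limit points for every $\varphi$.
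\end{prop}

\begin{proof}
Let $\gamma'$ be the conjugate of $\gamma$ under $\theta\mapsto\omega\theta$. Since $1+\omega+\omega^2=0$, we have $Jv(\gamma)=-\gamma'$. Let $\varepsilon>1$ be any unit of $\Z[\theta]$, and write $\varepsilon'=\varepsilon^{-1/2}e^{i\psi}$. Then
\begin{equation}\label{unit}
u(\varepsilon^k\gamma)=\varepsilon^ku(\gamma),\qquad v(\varepsilon^k\gamma)=\varepsilon^{-k/2}\rho_{k\psi}v(\gamma).
\end{equation}
Hence $D_{\varepsilon^k}\Lambda^*=\rho_{k\psi}\Lambda^*$.

The only real elements of $\Q(\omega\theta)$ are rational, so no positive power of $\varepsilon'$ is real. The multiples of $\psi$ are therefore dense modulo $2\pi$. Thus the orbit $D_T\Lambda^*$ is relatively compact, and accumulates at every $\rho_\varphi\Lambda^*$ as $T\to\infty$. By \eqref{shear}, $D_T\Lambda^*$ and $D_T\Lambda_\alpha$ differ by a shear of size $O(T^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cubic}]
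The lower limit is positive by Proposition \ref{p.cubic} and \eqref{key}. Suppose that $W_N/\sqrt N\to b$. Then Proposition \ref{p.osc} applies with $\eta=0$ to each $\rho_\varphi\Lambda^*$.

The element $\gamma=1$ has $u=1/(3\theta^2)$ and $|Jv|=1$. Choose $\varphi$ so that $|\rho_\varphi v|^2=1/\tau$. Proposition \ref{p.osc} (i) then gives
\begin{equation}\label{bup}
b^2\le\frac{3+2\sqrt2}{3\theta^2\tau}.
\end{equation}
Parts (ii) and (iii) give $b^2\ge T\,r(\Lambda^*,T)^2$ for all $T$, and $b^2\ge1/3$. Note that a non-zero vector of $\Lambda^*$ with $|v|<1/2$ has $q\ne0$, and is determined by $q$. If moreover $|q|\ge3$, then $|u|>2.8$ by \eqref{shear}.

\medskip\noindent\textbf{Case $m\ge4$:} Here $\theta^2\tau>4^{4/3}>6>3+2\sqrt2$. So \eqref{bup} gives $b^2<1/3$, a contradiction.

\medskip\noindent\textbf{Case $m=3$:} Here $\theta^2\tau>5.07$, so $b^2<0.39$. We have $\|\alpha\|>0.449$. The vector with $q=2$ and $|v|<1/2$ comes from $\gamma=4+3\theta+2\theta^2$, and has $u=2.001\ldots>2$. Hence $r(\Lambda^*,2)\ge0.449$ and $b^2>0.40$, a contradiction.

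\medskip\noindent\textbf{Case $m=2$:} Here $\theta^2\tau>3.15$, so $b^2<0.62$. We have $\|\alpha\|>0.48$ and $\|2\alpha\|>0.5$. Hence $r(\Lambda^*,2.8)\ge0.48$ and $b^2>0.64$, again a contradiction.
\end{proof}

\section{Jacobi--Perron convergents}\label{s.jp}

The Jacobi--Perron map sends $(x,y)\in[0,1)^2$, $x\ne0$, to the fractional parts of $(y/x,1/x)$. Its digits $a=\lfloor y/x\rfloor$ and $b=\lfloor1/x\rfloor$ satisfy $0\le a\le b$ and $b\ge1$. Along an orbit, $a_k=b_k$ implies $a_{k+1}\ge1$. We call a finite sequence of digit pairs with these properties a \emph{word}. The inverse branches are
\[
\psi_k(x,y)=\Big(\frac1{b_k+y},\frac{a_k+x}{b_k+y}\Big),
\]
and the convergent of a word of length $i$ is $\psi_1\circ\cdots\circ\psi_i(0,0)$.

In homogeneous coordinates each $\psi_k$ is a non-negative integer matrix of determinant $\pm1$. The least denominators of the convergents satisfy $q_i=b_iq_{i-1}+a_iq_{i-2}+q_{i-3}$, with $q_0=1$ and $q_{-1}=q_{-2}=0$. The composition has Jacobian $(q_i+xq_{i-2}+yq_{i-1})^{-3}$. So the set of $\alpha$ whose expansion begins with a given word has area at most $q_i^{-3}$. Almost every $\alpha$ has an infinite expansion, and by a theorem of Perron the convergents of an infinite expansion tend to $\alpha$. See \cite{Sw} for these facts.

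\begin{prop}\label{p.jp}
A rational point is the convergent of at most $84$ words. For almost every $\alpha$ we have $q_i\le e^{4i}$ for all large $i$.
\end{prop}

\begin{proof}
For a word of length $i$, put $(x_i,y_i)=(0,0)$ and $(x_{k-1},y_{k-1})=\psi_k(x_k,y_k)$. Then $x_k>0$ for $k\le i-1$, and $y_k>0$ for $k\le i-2$. For $k<i$ we have $y_k/x_k=a_{k+1}+x_{k+1}$. So $a_k=b_k$ implies $x_k\le y_k$, with strict inequality if $k\le i-2$. By downward induction $(x_k,y_k)\in[0,1]^2$ for all $k$, and $(x_k,y_k)\in(0,1)^2$ for $k\le i-3$.

Now $(x_{k-1},y_{k-1})$ determines $(x_k,y_k)$ modulo $\Z^2$. This leaves at most four choices for the $k$th digit pair, and only one if $(x_k,y_k)\in(0,1)^2$. Among the words with a given convergent take a longest one, of length $i$. All the others share its first $\max(i-3,0)$ digit pairs. Hence there are at most $4+4^2+4^3=84$ such words.

Since $q_i\ge b_1\cdots b_i$, the set of $\alpha$ with $q_i>e^{4i}$ has area at most
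\[
e^{-2i}\Big(\sum_{b\ge1}(b+1)b^{-5/2}\Big)^i\le(4e^{-2})^i .
\]
The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.jp}]
We use the following equidistribution theorem \cite{Ma,MS13}, which goes back to Schmidt \cite{Sc}. Let $B\subset(0,1)^2$ be a square of area $|B|$. The number of rational points $\xi\in B$ with least denominator $q\le Q$ is asymptotic to $|B|Q^3/(3\zeta(3))$. As $Q\to\infty$, their lattices $\sqrt q\,(\Z^2+\Z\xi)$ equidistribute in the space of planar unimodular lattices, with respect to its invariant probability measure. (The references treat the dual lattices, which is equivalent.)

Let $\pi(c,\epsilon)$ be the measure of the set of planar lattices whose minimal distance is within $\epsilon$ of $c$. Each level set of the minimal distance lies in a countable union of hypersurfaces, so its distribution has no atoms. Hence $\pi(c,\epsilon)\to0$ as $\epsilon\to0$, uniformly in $c$.

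Suppose that $f_i(\alpha)$ converges on a set of positive measure, and fix $\epsilon>0$. By the Lebesgue density theorem there are a number $c$ and an open square $B$ such that, on at least half of $B$, the limit exists and lies in $(c-\epsilon,c+\epsilon)$.

Let $\mathcal A$ be the set of rational $\xi\in B$ with $|f(\xi)-c|\le\epsilon$. Let $n_Q(\alpha)$ count the indices $i$ with $q_i\le Q$ whose convergent lies in $\mathcal A$. For almost every $\alpha$ in the above half of $B$, all but finitely many convergents lie in $\mathcal A$. Proposition \ref{p.jp} and Fatou's lemma give
\[
\liminf_{Q\to\infty}\frac1{\log Q}\int_{[0,1)^2}n_Q(\alpha)\,d\alpha\ge\frac{|B|}8 .
\]
On the other hand, Proposition \ref{p.jp} and partial summation give
\[
\int_{[0,1)^2}n_Q(\alpha)\,d\alpha\le84\sum_{\xi\in\mathcal A,\ q\le Q}q^{-3}=\Big(\frac{84\,|B|\,\pi(c,\epsilon)}{\zeta(3)}+o(1)\Big)\log Q .
\]
For small $\epsilon$ these bounds are incompatible. This proves the first assertion.

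Now let $\alpha=(\theta,\theta^2)$ have an eventually periodic expansion, and use the notation of Section \ref{s.cubic}. Add the integer parts of $\alpha$ to the convergents, which does not change $f$. Identify the convergent $(a_1/q,a_0/q)$ with $a_0+a_1\theta+q\theta^2$.

Advancing by one period eventually acts on the vectors $(q,a_1,a_0)$ by a fixed matrix in $\mathrm{GL}(3,\Z)$. The convergents tend to $\alpha$ and their denominators grow exponentially. So this matrix has the eigenvector $(1,\theta,\theta^2)$, with an eigenvalue $\varepsilon>1$ in $\Z[\theta]$. The matrix of multiplication by $\varepsilon$ has the same eigenvector and eigenvalue. The two matrices coincide because $1,\theta,\theta^2$ are independent over $\Q$. Thus $\varepsilon$ is a unit, and the convergents include a sequence $\varepsilon^k\gamma$ with $u(\gamma)>0$.

Complete $\gamma$ to a basis $\gamma,\delta_1,\delta_2$ of $\Z[\theta]$. The planar lattice attached to the convergent $\varepsilon^k\gamma$ has the basis
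\[
\sqrt{q(\varepsilon^k\gamma)}\,\Big(v(\varepsilon^k\delta_j)-\frac{q(\varepsilon^k\delta_j)}{q(\varepsilon^k\gamma)}\,v(\varepsilon^k\gamma)\Big),\qquad j=1,2 .
\]
By \eqref{shear} and \eqref{unit}, these vectors equal $\rho_{k\psi}y_j+o(1)$ for fixed $y_1,y_2$, which must generate a unimodular lattice $\Gamma$. For every $\varphi$, the minimal distance of $\rho_\varphi\Gamma$ is therefore a limit point of $(f_i(\alpha))$.

The square of this distance is the minimum of finitely many functions $\varphi\mapsto|\rho_\varphi y|^2$ with $y\ne0$. Each is a non-constant trigonometric polynomial, since the orbits of $\rho_\varphi$ are not circles. So the minimum takes any given value at only finitely many $\varphi$ modulo $2\pi$, and $(f_i(\alpha))$ has more than one limit point.
\end{proof}

\end{document}
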